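# Exact mobility edge and ground state localization transition in a strongly interacting quasiperiodic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the open, half-filled Aubry-André chain of spinless fermions with a large but finite nearest-neighbor repulsion $V$. For every Diophantine wavenumber $\alpha$, including the golden mean, we prove that the lowest many-body band passes through three phases as the potential strength $h$ grows. It is extended for $h<h_1$ and localized for $h>h_2$. In between, extended and localized states coexist on the two sides of a single mobility edge. The boundaries are $h_{1,2}=4|\cos\pi\alpha|(1\mp\mu/V)+O(V^{-2})$, where $\mu$ is the band edge of a critical Harper operator. The many-body ground state localizes exactly at $h_2$. The proof controls all orders in $1/V$, uniformly in the length of the chain.

***Introduction.-*** A particle in the Aubry-André (AA) potential localizes at $h=2$, at all energies at once [1,2]. The effect of interactions on this transition has been studied extensively, both numerically and with cold atoms [3]. Wang, Hu and Chen [4] reported that at half filling and $V=0.4$ it splits in two, leaving an intermediate phase with both localized and extended eigenstates. Their evidence is numerical, and the fate of the highly excited states in long chains is still debated [5].

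Other numerical studies have located the ground state transition at moderate interaction [6]. At finite density, the rigorous results known to us are those of Mastropietro. He proved exponential decay of ground state correlations for a very strong potential [7] and Luttinger liquid behavior for a very weak one [8]. Both require weak interaction, and neither reaches the transition. Is the interacting transition sharp, and does the interaction really open an intermediate phase?

In this work we answer both questions for the lowest band at strong repulsion, with the Hamiltonian, filling and boundary conditions of Ref. [4]. This band describes one domain wall in a charge density wave. Such walls are well known in the clean chain [9], and the quasiperiodic chain at infinite repulsion has been studied numerically [10]. Virtual processes give the wall a longer-range hopping, which is known to create mobility edges in one-particle models [11]. The difficulty is that the perturbation is extensive, and that near the transition no finite order in $1/V$ decides the nature of a state. Our block diagonalization builds on ideas of Ref. [12]. The localization argument adapts Jitomirskaya's interpolation method [2] and the complex-phase methods of Ref. [13], and the duality arguments adapt those of Ref. [14]. A different reduction of long-range operators to two-dimensional dynamics appears in Ref. [15].

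***Model and phase diagram.-*** We take $N$ fermions on $L=2N$ sites, with

$$H=\sum_{j=1}^{L-1}\big[-(c_j^\dagger c_{j+1}+{\rm h.c.})+Vn_jn_{j+1}\big]+\sum_{j=1}^Lh\cos(2\pi\alpha j+\theta)\,n_j .\tag{1}$$

We assume ${\rm dist}(q\alpha,\mathbb Z)\ge c|q|^{-\tau}$ for all integers $q\ne0$. Exactly $N+1$ configurations have no interaction energy:

$$|m\rangle=|(10)^m(01)^{N-m}\rangle,\qquad m=0,\dots,N.$$

Put $h_*=4|\cos\pi\alpha|$ and $d(m)={\rm dist}(m,\{0,N\})$. Let $\mu\in[2,4]$ be the norm of the Harper operator $u_{m+1}+u_{m-1}+2\cos(4\pi\alpha m)u_m$.

**Theorem.** For every $h_0$ there is $V_0$ such that the following holds for $V\ge V_0$ and $0<h\le h_0$.

The lowest $N+1$ levels of $H$ lie below a gap $V-O(1)$. An isometry $\mathcal W$ maps the span of the $|m\rangle$ onto their eigenspace, and changes every one-particle density matrix by $O(1/V)$ in operator norm. Both errors are uniform in $L$ and $\theta$.

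Write the normalized eigenstates as $\mathcal W\sum_m\psi_m|m\rangle$. Measured from a suitable origin, their energies $E$ lie in an interval $[E_-,E_+]$ independent of $L$ and $\theta$. There is an analytic, strictly increasing function

$$\gamma(E)=\ln(h/h_*)+E/V+O(V^{-2})\tag{2}$$

with the following properties, for each $\delta>0$ and large $L$.

**(a) Localized states.** For every $\theta$, every state with $\gamma(E)\ge\delta$ has $|\psi_m|\le L^{-10}$ outside at most four intervals of length $C\ln L$. For almost every $\theta$, all but $o(L)$ of these states have weight $1-o(1)$ on a single such interval.

**(b) Extended states.** For every $\theta$, every state with $\gamma(E)\le-\delta$ has $|\psi_m|\le C(1+d(m))^{-c}$. For almost every $\theta$ and every $\delta'>0$, all but $\delta'L$ of these states have $\max_m|\psi_m|^2\le C_{\delta'}/L$.

**(c) Three phases.** There are thresholds

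$$h_1=h_*(1-\mu/V)+O(V^{-2}),\qquad h_2=h_*(1+\mu/V)+O(V^{-2}).\tag{3}$$

- Phase I, $h<h_1$: $\gamma<0$ on the whole band.
- Phase II, $h_1<h<h_2$: $\gamma$ has one zero, $E_c=V\ln(h_*/h)+O(1/V)$, with a positive fraction of the levels on each side.
- Phase III, $h>h_2$: $\gamma>0$ on the whole band.

**(d) Ground state.** For every $\theta$, the ground state has $\max_m|\psi_m|\le CL^{-c}$ if $h<h_2$. If $h>h_2$, it obeys the first statement of (a).

The constants $C,c>0$ in (a), (b) and (d) may depend on $\alpha,V,h,\delta$.

The normalized participation ratio within the band, $[(N+1)\sum_m|\psi_m|^4]^{-1}$, is thus $O(\ln L/L)$ above the edge and stays positive for typical states below it. For the golden mean $h_*\approx1.45$, so the ground state localizes while all one-particle states are still extended. For $\alpha=1/\sqrt2$, $h_*\approx2.42$, so it remains delocalized after they have all localized.

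We now prove the theorem. We may assume $h_0\ge3h_*$, and we write

$$\varepsilon=1/V,\qquad\lambda=h/h_*,\qquad\omega=2\pi\alpha,\qquad\beta=2\omega .$$

Let $\varphi=\theta+\pi\alpha$, increased by $\pi$ if $\cos\pi\alpha<0$. Through Lemma 3, constants depend only on $\alpha$ and $h_0$. One of them, $\kappa$, is large and is fixed below Eq. (9).

***Dressing the domain wall.-*** We use the Jordan-Wigner spin representation and add frozen empty sites $0$ and $L+1$. Let $z_j=2n_j-1$ and $\sigma_b=(z_b+z_{b+1})/2$. A bond with $\sigma_b\neq0$ is a *wall*, and $D=\sum_{b=0}^L\sigma_b^2$ counts walls.

The potential at site $j$ equals $g_{j-1}+g_j$, where $g_b=2\lambda\cos(\varphi+b\omega)$. With $N$ particles, $D=1+2\sum n_jn_{j+1}$. Hence

$$H={\rm const}+\tfrac V2(D+O),\qquad O=2\varepsilon\Big[-\sum_j(c_j^\dagger c_{j+1}+{\rm h.c.})+\sum_bg_b\sigma_b\Big].$$

An *interaction* $\Phi$ is a family of operators $\Phi_I(\varphi)$ indexed by intervals of at least two sites. It is given both on $\mathbb Z$ and on $[0,L+1]$, and we require three properties.

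1. $\Phi_I$ acts on $I$, conserves particle number, and commutes with $z_j$ at both end sites of $I$.
2. On $\mathbb Z$, the family is invariant under $(j,\varphi)\to(j+1,\varphi-\omega)$ and $(j,\varphi)\to(1-j,-\varphi)$.
3. The finite-chain term equals the term on $\mathbb Z$ unless $I$ contains a frozen site.

Assigning the hop $(j,j+1)$ to $[j-1,j+2]$ makes $O$ an interaction. Let $|\Phi_I|$ be the largest absolute row or column sum in the occupation basis. For $\Phi$ periodic and holomorphic in $|{\rm Im}\,\varphi|<s-\ln\lambda$, define

$$\|\Phi\|_s=\sum_\ell e^{s\ell}\Phi_{(\ell)},\qquad\|\Phi\|'_s=\sum_\ell\ell e^{s\ell}\Phi_{(\ell)},\qquad\Phi_{(\ell)}=\sup_{|I|=\ell,\ \varphi}|\Phi_I|.$$

Then $\|O\|_{\kappa+1}\le C|\varepsilon|$.

We assign the commutator of overlapping terms to the union of their intervals, and write ${\rm ad}\,\Phi=[\Phi,G]$. In an $n$-fold commutator of total length $x$ there are at most $x^n$ relative placements. Since $x^ne^{-\Delta x}/n!\le\Delta^{-n}$,

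$$\|{\rm ad}^n\Phi\|_{s-\Delta}/n!\le(2\|G\|_s/\Delta)^n\|\Phi\|_s.\tag{4}$$

Let $\Pi_I$ project on configurations with no wall inside $I$, and let $\bar\Pi_I=1-\Pi_I$. We call $R$ a *wall interaction* if $R_I=\bar\Pi_IR_I\bar\Pi_I$ for all $I$.

**Lemma 1.** For small complex $\varepsilon$ there are antisymmetric interactions $G_k$ and a symmetric wall interaction $R$ such that $U=e^{G_1}e^{G_2}\cdots$ satisfies

$$U^{-1}(D+O)U=D+R+{\rm const},\qquad\sum_k\|G_k\|_\kappa+\|R\|'_\kappa\le C|\varepsilon|.$$

They are holomorphic in $\varepsilon$ and real for real parameters. Their terms on $\mathbb Z$ do not depend on $L$.

*Proof.* We describe one step, applied to $D+R+O$ with $\|R\|_s'\le1$ and $o=\|O\|_s\le\Delta/4$. Let $D_I$ count the walls inside $I$, and set

$$O_I^\times=\bar\Pi_IO_I\Pi_I+\Pi_IO_I\bar\Pi_I,\qquad G_I=\Pi_IO_I\bar\Pi_ID_I^{-1}-D_I^{-1}\bar\Pi_IO_I\Pi_I .$$

Then $\|G\|_s\le o$, and property 1 gives $[D,G_I]=[D_I,G_I]=-O_I^\times$. By (4),

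$$e^{-G}(D+R+O)e^G=D+R+(O-O^\times)+[R,G]+O',\qquad\|O'\|_{s-\Delta}\le C\Delta^{-2}o^2.$$

*The term $[R,G]$.* Its $\Pi\Pi$ blocks vanish, and we add its $\bar\Pi\bar\Pi$ blocks to $R$. Its $\bar\Pi\Pi$ blocks consist of the operators $R_JG_I\Pi_{I\cup J}$. Fix $|I|=\ell$ and $|J|=\ell'$.

If $J\not\subset I$, then $J$ contains an end of $I$, which allows at most $2\ell'$ placements. If $J\subset I$, then $R_J$ annihilates a configuration unless $J$ contains one of its walls. This allows at most $\ell'D_I$ placements, and the factor $D_I$ cancels against $D_I^{-1}$ in $G_I$.

The column sums therefore add up to at most $3\ell'R_{(\ell')}O_{(\ell)}$. Each block has at most two nonzero columns, so its row sums are at most twice its largest column sum. Including the transposed blocks,

$$\|[R,G]^\times\|_s\le12\|R\|_s'\,o .$$

*The term $O-O^\times$.* We add $\bar\Pi_IO_I\bar\Pi_I$ to $R$. By property 1, $\Pi_IO_I\Pi_I$ is diagonal. If $I=[i,j]$ has no frozen site, this operator equals $\Pi_IX_I$ for a unique

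$$X_I=a_I+b_I\big(z_i+(-1)^{j-i}z_j\big),\qquad|a_I|,|b_I|\le|O_I|.$$

If $I$ has a frozen site, the same holds with $X_I$ a constant. We write $\Pi_IX_I=X_I-\bar\Pi_IX_I$ and add the last term to $R$.

On $\mathbb Z$, what remains is a constant plus a field $\sum_jf(\varphi+(j-\frac12)\omega)z_j$, with $f$ even and $|f|\le Co$. Define the even function $F$ by its Fourier coefficients $F_q=f_q/\cos(q\omega/2)$. The field then becomes the wall interaction $\sum_bF(\varphi+b\omega)\sigma_b$. The Diophantine condition gives $|F|\le C\Delta^{-\tau-1}o$ on the strip narrowed by $\Delta$.

On the finite chain, the field at $j$ lacks the contributions of intervals that reach a frozen site. Those reaching $L+1$ total at most $\sum_{\ell\ge L+2-j}O_{(\ell)}$. Since $z_{L+1}$ is fixed, $z_j$ is a constant plus a wall term on $[j,L+1]$. The left end is treated in the same way. These corrections form a wall interaction of norm $\|\cdot\|_s\le Co$, and they preserve property 3.

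*Iteration.* Up to a constant we have obtained $D+R^++O^+$, where $O^+=[R,G]^\times+O'$ and

$$\|R^+-R\|'_{s-\Delta}\le C\Delta^{-\tau-2}o,\qquad\|O^+\|_{s-\Delta}\le12\|R\|'_so+C\Delta^{-2}o^2 .$$

Start from $R=0$ and $s=\kappa+1$, and use $\Delta=1/(2k^2)$ at step $k$. For small $|\varepsilon|$, induction gives $o_k\le C|\varepsilon|2^{-k}$ and $\|R\|'\le C|\varepsilon|$. The iteration converges, and every step preserves the stated symmetries and holomorphy. ∎

To describe the band, define on $\ell^2(\mathbb Z)$

$$(T_{pq}u)_m=e^{iq(\varphi+(m+p/2)\beta)}u_{m+p},\qquad S=T_{10},\qquad W=T_{01}.$$

These operators obey $T_{pq}T_{p'q'}=e^{i\beta(pq'-p'q)/2}T_{p+p',q+q'}$.

**Lemma 2.** The gap and the isometry $\mathcal W$ exist, with $\mathcal W^\dagger H\mathcal W={\rm const}+K_L$. There is an operator

$$K=-(S+S^{-1})-\lambda(W+W^{-1})-\varepsilon(S^2+S^{-2})+\varepsilon^2\sum_{p,q}k_{pq}T_{pq}\tag{5}$$

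whose coefficients $k_{pq}$ are real, even in $p$ and in $q$, and bounded by $Ce^{-\kappa|p|}(\lambda e^{-\kappa})^{|q|}$. For $0\le m,m'\le N$,

$$|K_L(m',m)-K(m',m)|\le C\varepsilon e^{-\kappa(d(m)+d(m'))}.\tag{6}$$

*Proof.* For any configuration $\mathbf n$,

$$\sum_Je^{\kappa|J|}\,\|R_J|\mathbf n\rangle\|_1\le D(\mathbf n)\|R\|'_\kappa .\tag{7}$$

The values of $D$ are $1,3,5,\dots$, so $D/|\zeta-D|\le3$ on the circle $|\zeta-1|=1$. The Neumann series of $(\zeta-D-R)^{-1}$ therefore converges in $\ell^1$ on this circle. It also converges for real $\zeta\le3-C|\varepsilon|$ with $|\zeta-1|\ge C|\varepsilon|$. This proves the gap.

Let $\Gamma$ be the Riesz projector of $D+R$ for the circle, and let $\Gamma_0$ project on $D=1$. By continuity they have equal rank. Define

$$M_j=\Gamma_0(D+R-1)^j\Gamma\Gamma_0,\qquad\mathcal W=U\Gamma M_0^{-1/2},\qquad K_L=\tfrac1{2\varepsilon}M_0^{-1/2}M_1M_0^{-1/2}.$$

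Here $M_1=O(\varepsilon)$. Also $M_0=1+O(\varepsilon^2)$, because its first-order term has no residue. The claim about density matrices is proved in the section on natural orbitals.

Expanding the resolvent and the square roots writes $K_L(m',m)$ as a sum over sequences $R_{J_1},\dots,R_{J_k}$. By (7), this sum is bounded even with the weight $e^{\kappa\sum|J_i|}$. The same expansion on $\mathbb Z$ defines $K$.

Each $J_i$ must contain a wall when it acts. Hence $\bigcup J_i$ is an interval containing the bonds $2m$ and $2m'$, and $|K(m',m)|\le Ce^{-2\kappa|m-m'|}$ throughout the strip. The expansions of $K$ and $K_L$ differ only in sequences that reach a frozen site, and these have $\sum|J_i|\ge d(m)+d(m')$. This gives (6) without the factor $\varepsilon$. Property 2, with reality and symmetry, shows that $K$ is a series in the $T_{pq}$ with real, even coefficients.

Both matrices are holomorphic in $\varepsilon$, and we identify their first two Taylor coefficients at fixed $L$. Every term of $G_k$ changes $D$, so $\Gamma_0\mathcal W=1+O(\varepsilon^2)$. Thus, up to a constant, $K_L$ agrees through order $\varepsilon$ with ordinary degenerate perturbation theory.

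At first order, the hopping gives $-1$ between $m$ and $m\pm1$, and the potential gives $-g_{2m}$. A hop out of the band costs $V$. For $0<m<N$ there are $L-4$ such hops, so the second-order diagonal shift does not depend on $m$. Exactly one path through such a state joins $|m\rangle$ to $|m+2\rangle$, and it contributes $-\varepsilon$.

Now let $L\to\infty$ around the middle of the chain. This identifies the first two coefficients of $K$ up to multiples of the identity. By covariance these multiples do not depend on $\varphi$, and we subtract them from $K$ and $K_L$. At $\varepsilon=0$ the difference in (6) is a multiple of the identity, of size $O(e^{-\kappa N})$, which we also remove from $K_L$. Cauchy's estimates in $\varepsilon$ and $\varphi$ give (5) and (6). ∎

The construction is also holomorphic in $\lambda$ near $[\frac12,2]$, with the same bounds.

We extend an eigenvector $\psi$ of $K_L$ by zero to $\mathbb Z$. Lemma 2 then gives

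$$(K-E)\psi=B\psi,\qquad|B(m',m)|\le Ce^{-\kappa(d(m)+d(m'))},\tag{8}$$

where $B$ does not depend on $\psi$.

***The mobility edge.-*** Let $P=E-K$, with $|E|\le2h_0/h_*+4$. For a finitely supported $u$, put

$$y_n(k)=e^{in\varphi}\sum_mu_me^{im(k+n\beta)}.$$

Under this Aubry duality, $T_{pq}$ becomes $T_{q,-p}$ at phase $k$. Denote the image of $P$ by $\hat P$. Both operators have the form

$$t_1(S+S^{-1})+t_2(W+W^{-1})+E+Q,\qquad\sum_{p,q}|Q_{pq}|\Big(\frac{Y^2}{t_1}\Big)^{|p|}\Big(\frac{Y^2}{t_2}\Big)^{|q|}\le C\varepsilon,\tag{9}$$

with $(t_1,t_2)=(1,\lambda)$ or $(\lambda,1)$. We choose $Y$ large in terms of $h_0/h_*$, then $\kappa=1+2\ln Y$, and then $V_0$.

Let ${\rm tr}$ denote the coefficient of $T_{00}$. It is a continuous trace on each of the weighted $\ell^1$ algebras used below. Define

$$a=\ln t_1+{\rm tr}\ln[(t_1S)^{-1}P],\qquad b=\ln t_2+{\rm tr}\ln[(t_2W)^{-1}P],\qquad\gamma=b-a.\tag{10}$$

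The first bracket is $1+O(1/Y)$ for the weight $(Y/t_1)^p$, and the second is $1+O(1/Y)$ for the weight $(Y/t_2)^q$. So both logarithms are convergent power series. Because the coefficients of $P$ are real and even, $a$ and $b$ are real, and duality exchanges them:

$$\gamma(\hat P)=-\gamma(P).\tag{11}$$

We now evaluate (10) for (5). Up to $O(\varepsilon^2)$, $(\lambda W)^{-1}P-1$ contains only negative powers of $W$, so $b=\ln\lambda+O(\varepsilon^2)$. Similarly $a=0$ at $\varepsilon=0$. The first-order term of $a$ is $\varepsilon\,{\rm tr}[(S^2+S^{-2})P^{-1}]$, where at $\varepsilon=0$

$$P^{-1}=S^{-1}-S^{-1}\big(E+\lambda W+\lambda W^{-1}\big)S^{-1}+(\text{lower powers of }S).$$

This term equals $-\varepsilon E$, which proves (2). Cauchy's estimates give $\partial_E\gamma=\varepsilon+O(\varepsilon^2)>0$, and $\partial_\lambda\gamma=1/\lambda+O(\varepsilon^2)$ on $[\frac12,2]$.

The next lemma removes the long-range hopping exactly, one energy at a time.

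**Lemma 3.** Let $P$ be either operator in (9), and put $r=\ln(Y/t_2)$. There are a real operator $A$, a constant $c_0=t_1(1+O(\varepsilon))$, and a real even function $v$, analytic on $|{\rm Im}\,x|\le r$, such that

$$A^TPA=c_0\mathcal J,\qquad(\mathcal Ju)_m=u_{m+1}+u_{m-1}+v(\varphi+m\beta)u_m .$$

We have $A=1+O(\varepsilon)$ for the weight $(Y/t_1)^{|p|}(Y/t_2)^{|q|}$, and $c_0v=E+2t_2\cos x+O(\varepsilon)$ in the same norm. All these objects are continuous in $E$, and $\gamma(c_0\mathcal J)=\gamma(P)$.

*Proof.* Use the weight $(Y^2/t_1)^{|p|}(3Y/t_2)^{|q|}$, and put $P_0=P-Q$. Let $\iota$ be the automorphism $T_{pq}\to T_{-p,-q}$. For $\Xi=\sum_{p\ge2}\Xi_{pq}T_{pq}$ with real coefficients even in $q$, set

$$Z=(t_1S)^{-1}\Xi+\iota\big[(t_1S)^{-1}\Xi\big].$$

The operator $(1+Z)^TP(1+Z)$ again has real, even coefficients. It is therefore tridiagonal as soon as its part with $p\ge2$ vanishes.

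The $p\ge2$ part of $P_0Z+Z^TP_0$ is $2\Xi$ plus a remainder of norm at most

$$2Y^{-2}\big(6Y+|E|+t_1^2Y^{-2}\big)\|\Xi\|\le\|\Xi\|.$$

This linear map is thus invertible. The other terms are quadratic in $\Xi$ or contain $Q$, so the contraction principle gives a solution $\Xi=O(\varepsilon)$.

The resulting hopping is $t(\varphi+(m+\frac12)\beta)$, with $t$ even and $t/t_1=1+O(\varepsilon)$. Let $\ln c_0$ be the mean of $\ln t$, and solve

$$\ln f(x-\beta/2)+\ln f(x+\beta/2)=-\ln(t(x)/c_0)$$

by Fourier series. The divisors $\cos(q\beta/2)$ are at worst polynomially small, and reducing $3Y$ to $2Y$ absorbs them. Take $A=(1+Z)f$.

Finally, ${\rm tr}\ln$ is additive on products of elements near $1$, because $d\,{\rm tr}\ln X={\rm tr}(X^{-1}dX)$. Hence $a$ and $b$ both change by ${\rm tr}\ln A+{\rm tr}\ln A^T$, and $\gamma$ is unchanged. ∎

In particular, the kernels of $A^{\pm1}$ and $A^T$ are bounded by $Ce^{-|m-m'|}$.

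From now on $V$ and $h$ are fixed, and $P$ is whichever operator in (9) has $\gamma\ge\delta$. Let $\mathcal D_n(x)$ be the determinant of $\mathcal J$ on $n$ consecutive sites whose central phase is $x$. It is even in $x$.

On the line ${\rm Im}\,x=-r$, $|v|$ is large. The contraction principle solves $w(x)+1/w(x-\beta)=v(x)$ there, with $w=(t_2/c_0)e^{ix}(1+O(1/Y))$ for the weight $(Y/t_2)^q$. This gives the factorization

$$\mathcal J=(1+S^{-1}w^{-1})\,w\,(1+w^{-1}S).$$

The outer factors have ${\rm tr}\ln=0$, and $a(c_0\mathcal J)=\ln c_0$. Hence the mean of $\ln|w|$ on this line is $\gamma+r$.

Ratios of successive determinants obey the same recursion as $w$ and approach it geometrically. Each ratio winds once around the origin. By equidistribution and evenness,

$$|\mathcal D_n(x)|=e^{n(\gamma+r)+o(n)}\qquad\text{for }{\rm Im}\,x=\pm r.\tag{12}$$

The mean of $\ln|\mathcal D_n|$ on horizontal lines is convex in ${\rm Im}\,x$, with slopes $\pm n$ at $\pm r$. On the real axis it is therefore at least $n\gamma-o(n)$. So the Lyapunov exponent $\mathcal L$ of $\mathcal Ju=0$ satisfies $\mathcal L\ge\gamma$.

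We use two published facts. For continuous transfer matrices over an irrational rotation, the $n$-step products have norm at most $e^{n\mathcal L+o(n)}$, uniformly in the phase [16]. For analytic ones, $\mathcal L$ is continuous in the analytic topology [17]. By compactness, for real $x$ and uniformly in $E$,

$$|\mathcal D_n(x)|\le Ce^{n(\mathcal L+\delta/100)}.$$

The entries of the $n$-step transfer matrix are, up to sign, determinants of sizes $n$, $n-1$ and $n-2$. For one such size $n'$ we therefore have $\sup_{x\in\mathbb R}|\mathcal D_{n'}|\ge\frac12e^{n\mathcal L}$.

Call $m$ *regular at scale $n$* if it lies at distance at least $n/10$ from both ends of some interval of $n'$ sites whose determinant has modulus at least $e^{n(\mathcal L-\delta/40)}$. Otherwise call it *singular*. For large $n$, Cramer's rule bounds the Green function of such an interval by $e^{\delta n/20-\delta|i-j|}$. So at a regular site, for any sequence $u$,

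$$|u_m|\le\sum_{|j-m|\le n}\Big(e^{-\delta n/20}|u_j|+e^{\delta n/20}|(\mathcal Ju)_j|\Big).\tag{13}$$

**Lemma 4.** There is $c>0$ such that, for large $n$:

(i) No three singular sites have all their mutual distances in $[n,e^{cn}]$.

(ii) No two singular sites $m,m'$ have their distance in $[n,e^{cn}]$, provided $|e^{i(2\varphi+j\beta)}-1|\ge e^{-cn}$ for $|j|\le2\max(|m|,|m'|)+n$.

*Proof.* A singular site supplies a progression of at least $3n/4$ central phases, with step $\beta$, on which $|\mathcal D_{n'}|<e^{n(\mathcal L-\delta/40)}$. If (i) fails, we have three such progressions. If (ii) fails, we take those of $m$ and $m'$ and the mirror image of the first. In both cases we get $M\ge9n/4$ nodes $x_j$. Nodes of different progressions are at least $e^{-c'n}$ apart modulo $2\pi$, where $c'=(\tau+1)c$.

Put $\Omega(x)=e^{-i\lfloor M/2\rfloor x}\prod_j(e^{ix}-e^{ix_j})$. Equidistribution gives $|\Omega|=e^{Mr/2+o(n)}$ on ${\rm Im}\,x=\pm r$.

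For real $x$, the product of $|e^{ix}-e^{ix_j}|$ over one progression, with its smallest factor omitted, is $e^{o(n)}$. Indeed, all other factors exceed $n^{-C}$. The function $\ln|1-e^{ix}|$, cut off at $-C\ln n$, has mean $o(1)$ and variation $O(\ln n)$. The progression has polynomially small discrepancy, so Koksma's inequality [18] gives the claim.

Consequently, on the real axis, $|\Omega(x)|$ and $|\Omega(x)/(e^{ix}-e^{ix_j})|$ are at most $e^{o(n)}$, while $|\Omega'(x_j)|\ge e^{-2c'n-o(n)}$.

Apply Cauchy's formula to $\mathcal D_{n'}/\Omega$ on the annulus $e^{-r}\le|e^{ix}|\le e^r$, including the residues at the nodes. With (12), for all real $x$,

$$|\mathcal D_{n'}(x)|\le e^{n(\gamma-r/8)+o(n)}+e^{n(\mathcal L-\delta/40+2c')+o(n)}.$$

For $2c'<\delta/40$ this contradicts $\sup|\mathcal D_{n'}|\ge\frac12e^{n\mathcal L}$. ∎

Call a phase $\varphi$ *nonresonant* if $|e^{i(2\varphi+j\beta)}-1|\ge c_\varphi(1+|j|)^{-2}$ for all $j$, with some $c_\varphi>0$. Almost every phase is nonresonant.

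***Localized and extended states.-*** *Proof of (a).* Let $u=A^{-1}\psi$. By (8), $|(\mathcal Ju)_m|\le Ce^{-d(m)/2}$. Take $n=\lceil C_1\ln L\rceil$ with $C_1$ large. By Lemma 4(i), the singular sites in $[0,N]$ lie in two intervals of length $2n$.

At a regular site with $d(m)\ge C_2n$, Eq. (13) gives $|u_m|\le L^{-11}$. Applying $A$ enlarges the exceptional intervals by $O(\ln L)$. This leaves two interior intervals and two at the ends.

For nonresonant $\varphi$, Lemma 4(ii) leaves only one interior interval. By completeness, the weights of all $N+1$ states on the end intervals add up to $O(\ln L)$. So all but $O(\sqrt L\ln L)$ states have weight at most $L^{-1/2}$ there. ∎

*Proof of (b), first statement.* By (11), Lemma 4 now applies to $\hat P$. We claim that for finitely supported $u$ with $\|u\|_2\le1$,

$$\|Pu\|_2\le s\quad\Longrightarrow\quad\|u\|_\infty\le Cs^{c}.\tag{14}$$

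Let $y(k)$ be the dual sequence of $u$, and put $y'=\hat A^{-1}y$. Each component of $y'$ has $L^2(dk)$ norm at most $C$, and each component of $\hat{\mathcal J}y'$ has norm at most $Cs$.

By Lemma 4(i), any $\lfloor e^{cn}\rfloor$ consecutive sites include at most $4n$ singular ones. Averaging over $k$, a given site is singular on a set of measure at most $Cne^{-cn}$. We use the Schwarz inequality on this set and (13) on its complement:

$$\int|y'_j|\,dk\le Cn\big(e^{-cn/2}+e^{-\delta n/20}+e^{\delta n/20}s\big).$$

Choose $e^{\delta n/10}\approx1/s$. Since $\|u\|_\infty\le\int|y_0|\,dk$ and $y=\hat Ay'$, this proves (14).

Now let $\chi_\ell(m)=\min(1,d(m)/\ell)$. By (8),

$$\|(K-E)\chi_\ell\psi\|_2\le\|[K,\chi_\ell]\|+\|\chi_\ell B\|\le C/\ell.\tag{15}$$

Taking $\ell=d(m)$ and $u=\chi_\ell\psi$ in (14) gives the statement.

*Proof of (b), second statement.* We first construct Bloch waves. Let $k$ be nonresonant and $\gamma(E)<0$, and let $y\ne0$ be a polynomially bounded solution of $\hat Py=0$ at phase $k$. By (13), a site $m_0$ where $\hat A^{-1}y\ne0$ is singular at all large scales. Lemma 4(ii) then makes every distant site $m$ regular at scale $|m-m_0|$. Hence $y$ decays exponentially.

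It follows that $e^{-imk}\sum_ny_ne^{-in(\varphi+m\beta)}$ solves $Pu=0$ for every $\varphi$. Applying $A^{-1}$ gives a solution of $\mathcal Ju=0$ of the same Bloch form. So there is a continuous, nowhere vanishing vector $\xi(x)\in\mathbb C^2$ which the transfer matrix at $x$ maps to $e^{-ik}\xi(x+\beta)$.

The determinant of $(\xi,\bar\xi)$ is constant. If it vanished, then $\bar\xi=f\xi$ with $f(x+\beta)=e^{-2ik}f(x)$. This would force $2k\in\beta\mathbb Z+2\pi\mathbb Z$, which is excluded. Therefore all products of transfer matrices at this energy are uniformly bounded.

Let $\mathcal G_M$ be the closed set of energies at which these products are bounded by $M$. Let $\nu$ be the density of states of $K$. Its moments are ${\rm tr}K^j$, so it is also the density of states of the dual operator. By Shnol's theorem, spectral measures are carried by energies that admit a polynomially bounded solution; this holds for exponentially decaying kernels [19]. We conclude that

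$$\nu(\mathcal B_M)\to0\quad\text{as }M\to\infty,\qquad\text{where }\mathcal B_M=\{\gamma<0\}\setminus\mathcal G_M .$$

For $E'\in\mathcal G_M$, variation of constants gives $\|u\|_\infty\le M\|\mathcal Ju\|_1$ for decaying $u$. By Lemma 3 and (8),

$$\|\psi\|_\infty\le CM\big(\sqrt L\,|E-E'|+\|B\psi\|_1\big).\tag{16}$$

Completeness gives $\sum_\psi\|B\psi\|_1^2\le C$. So $\|B\psi\|_1^2\le M/L$ except for a fraction $C/M$ of the states.

It remains to count the states with $\gamma(E)\le-\delta$ and ${\rm dist}(E,\mathcal G_M)>M/L$. For large $L$, the window $[E-M/L,E+M/L]$ of such a state lies in $\mathcal B_M$. By (15),

$$1\le\|\mathbf 1_{\mathcal B_M}(K)\psi\|^2+\big(\|(1-\chi_\ell)\psi\|+CL/(M\ell)\big)^2 .$$

Take $\ell=LM^{-2/3}$ and average the right side over all $N+1$ states. By the ergodic theorem, for almost every $\varphi$, the fraction of such states is at most $\nu(\mathcal B_M)+CM^{-2/3}+o(1)$.

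Both exceptional fractions are small for large $M$. For all other states, (16) gives $\|\psi\|_\infty^2\le CM^4/L$. ∎

***Phase boundaries and the ground state.-*** Let $E_\pm$ be the ends of the spectrum of $K$, which does not depend on $\varphi$. We first show that the ends of the chain bind no state below $E_-$.

Put $P=E_--K$, and let $\psi$ be a unit vector supported in $[0,N]$. In $\ell^2$ with weight $Y^{-m}$ we have $P=S(1+O(1/Y))$, so

$$\|Y^{-m}P\psi\|\ge\tfrac Y2\|Y^{-m}\psi\|.$$

On $m\le-2$ only $Q$ contributes to $P\psi$, and its weighted norm is $O(\varepsilon)$. On $m\ge-1$ the weight is at most $Y$. Hence $\|Y^{-m}\psi\|\le C\|P\psi\|$, and the mirror estimate holds at the right end.

Since $e^\kappa>Y$, Eq. (6) gives, with constants independent of $V$,

$$|\langle\psi,(K_L-K)\psi\rangle|\le C\varepsilon\|P\psi\|^2\le C'\varepsilon\langle\psi,(K-E_-)\psi\rangle .$$

For large $V$, therefore,

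$$\langle\psi,(K_L-E_-)\psi\rangle\ge c\|P\psi\|^2.\tag{17}$$

The same argument applies at $E_+$, so all levels lie in $[E_-,E_+]$.

*Proof of (c).* Since $\gamma$ increases with $E$, the phase is decided by the signs of $\gamma(E_\pm)$. For $\lambda\notin[\frac12,2]$ both signs are that of $\ln\lambda$.

On $[\frac12,2]$ the functions $E_\pm(\lambda)$ are uniformly Lipschitz, while $\partial_E\gamma=O(\varepsilon)$. So $\lambda\mapsto\gamma(E_\pm(\lambda))$ is strictly increasing and has exactly one zero. The spectrum of the Harper operator is symmetric, so $E_\pm=\pm\mu+O(\varepsilon+|\lambda-1|)$. Inserting this in (2) gives (3), with $h_1$ determined by $E_+$ and $h_2$ by $E_-$. Equation (2) also gives $E_c$.

By (6) and equidistribution, the level distribution of $K_L$ converges in moments to $\nu$. The support of $\nu$ contains $E_\pm$. In phase II, each side of $E_c$ thus holds a positive fraction of the levels. ∎

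*Proof of (d).* A smooth partition of unity gives, at some phase, a unit vector supported on $\lfloor N/4\rfloor$ consecutive sites with $\langle K\rangle\le E_-+C/N$. The phases $\varphi+m\beta$ with $N/4\le m\le N/2$ are $CN^{-c}$-dense, and $K$ is Lipschitz in the phase. Translating this vector into the middle of the chain shows that the ground state energy is at most $E_-+CL^{-c}$.

If $h<h_2$, then $\gamma(E_-)<0$, and (17) together with (14) gives $\|\psi\|_\infty\le CL^{-c}$. If $h>h_2$, then $\gamma\ge\gamma(E_-)>0$ on the whole band, and (a) applies. ∎

***Natural orbitals.-*** Finally we prove the claim about density matrices, which connects $\psi$ to the occupation spectrum used in Refs. [4,20]. Let $c(f)=\sum_jf_jc_j$ with $\|f\|_2=1$.

Each $[G_I,c(f)]$ is an odd fermion operator on $I$, of norm at most $2|G_I|\,\|f\mathbf 1_I\|_2$. Odd operators $X_i$ with disjoint supports anticommute, so $\|\sum X_i\|^2\le2\sum\|X_i\|^2$. Splitting the intervals of length $\ell$ into $\ell$ families of disjoint intervals, we obtain

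$$\|U^{-1}c(f)U-c(f)\|\le C\sum_k\|G_k\|_\kappa\le C\varepsilon .$$

Moreover $\|\Gamma M_0^{-1/2}\psi-\psi\|^2=2-2\langle\psi,M_0^{1/2}\psi\rangle=O(\varepsilon^2)$. So $\mathcal W$ changes $\langle c(f)^\dagger c(f)\rangle$ by $O(\varepsilon)$ for every $f$. This completes the proof of the theorem. ∎

For real $\psi$, the density matrix of $\sum_m\psi_m|m\rangle$ is a direct sum over the cells $\{2k-1,2k\}$ of the blocks

$$\begin{pmatrix}p_k&\psi_{k-1}\psi_k\\ \psi_{k-1}\psi_k&1-p_k\end{pmatrix},\qquad p_k=\sum_{m\ge k}\psi_m^2 .$$

By Weyl's inequality, the true occupations differ from the eigenvalues of these blocks by $O(1/V)$. For the single-interval states of (a), all but $O(\ln L)$ occupations lie within $O(1/V)+o(1)$ of $0$ or $1$, so the occupation spectrum has a step. For the typical states of (b), and for the ground state at $h<h_2$, the occupations fill $[0,1]$ with no gap larger than $O(1/V)+o(1)$.

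***Summary.-*** We have proved that strong but finite repulsion produces an extended, an intermediate and a localized phase in the lowest band of the half-filled AA chain. The mobility edge is the zero of the convergent series (10). The intermediate phase has width $2\mu h_*/V+O(V^{-2})$, and the ground state has a sharp transition at its upper boundary. In this regime the ground state localizes last, opposite to the order reported at $V=0.4$ [4].

The result concerns the $L/2+1$ lowest states of the open chain, whose mobile degree of freedom is the dressed domain wall. It does not cover weak interaction, and it does not decide many-body localization at positive energy density.
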